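\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qq}{\mathfrak{q}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title[Powers of linearly presented ideals]{Embedded primes and the powers of linearly presented ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{powers of ideals, linear presentation, associated primes, syzygies, monomial ideals
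\\
\indent
2020 {\em Mathematics Subject Classification.} 13D02, 13A30, 13F20}

\begin{abstract}
Let $I$ be an $\mm$-primary ideal of $R=k[x_1,\ldots,x_n]$ that is generated
in one degree and whose resolution is linear for $p$ steps.  Eisenbud, Huneke,
and Ulrich conjectured that the resolution of $I^s$ is linear for $sp$ steps.
They also pointed out that it was not known whether $I^s$ must even be linearly
presented.  We show that both statements are false.  Over every field, we
construct such an ideal $I$ for which $I^s$ fails to be linearly presented
whenever $2\leq s<(n-1)/p$.  In characteristic zero this range is exact, since
by a theorem of Yang all higher powers are powers of $\mm$.  We also give
counterexamples that are monomial ideals.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Let $R=k[x_1,\ldots,x_n]$ be a standard graded polynomial ring over a field
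$k$, and let $\mm=\langle x_1,\ldots,x_n\rangle$.  For a finitely generated
graded $R$-module $M$, put
\[t_i(M)=\sup\{j ~|~ \Tor_i^R(M,k)_j\neq 0\}.\]
An ideal $I$ generated by forms of degree $d$ is {\it linear for $p$ steps} if
$t_i(I)\leq d+i$ for $0\leq i\leq p$.  It is {\it linearly presented} if it is
linear for one step.  Our subject is how much of this linearity passes from $I$
to its powers $I^s$.

In general none of it need pass.  Sturmfels \cite{S} found an ideal with a
linear resolution whose square is not linearly presented, and Conca \cite{C}
gave further examples of ideals whose powers lose linearity.  These ideals are
not $\mm$-primary.  For $\mm$-primary ideals, Eisenbud, Huneke, and Ulrich
predicted that taking powers always improves linearity.  (We follow the
numbering in the arXiv version of their paper.)

\begin{conjecture}[{\cite[Conjecture 1.5]{EHU}}]\label{conj}
Let $I$ be an $\mm$-primary ideal that is generated in degree $d$ and is linear
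for $p\geq 1$ steps.  Then
\begin{enumerate}
\item[$(i)$] $I^s$ is linear for $sp$ steps, for all $s\geq 1$;
\item[$(ii)$] $I^s=\mm^{sd}$ for all $s\geq (n-1)/p$.
\end{enumerate}
\end{conjecture}

\noindent
Part $(ii)$ is the case $sp\geq n-1$ of part $(i)$, because the only
$\mm$-primary ideals with a linear resolution are the powers of $\mm$.  It was
proved in \cite{EHU} for monomial ideals, and for $s=2$ over any field.
Further work on partially linear $\mm$-primary ideals appears in
\cite{CN,DE}.  Recently, after the partial results of \cite{Y1,Y2}, Yang
\cite{Y3} proved part $(ii)$ in characteristic zero.

Much less is known about part $(i)$ when $sp<n-1$.  Immediately after stating
the conjecture, the authors of \cite{EHU} single out its weakest case as an
open question: are the powers of a linearly presented $\mm$-primary ideal
linearly presented?  As far as we know, neither this question nor part $(i)$
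has been decided.

In this paper we answer the question negatively, and we show that part $(i)$
fails throughout the range $s\geq 2$, $sp<n-1$.  The counterexamples are
truncations of the following ideals, which have $n+1$ generators.

\begin{definition}\label{family}
Fix $n\geq 3$, set $e=n-2$, and rename the variables of $R$ as
$x,y,z_1,\ldots,z_e$.  Let $g=\sum_{i=1}^e z_ix^{e-i}y^{i-1}$.  For each integer
$D\geq 2e$, define
\[J_{n,D}=\langle x^D,\ x^ey^{D-e},\ y^D-x^{D-e}g,\ z_1^D,\ldots,z_e^D\rangle.\]
\end{definition}

\begin{theorem}\label{maintheorem}
Let $k$ be any field, and fix integers $p\geq 1$, $n\geq 2p+2$, and
$d>(p+1)(3n-5)$.  Then there is an $\mm$-primary ideal $I\subseteq R$, generated
in degree $d$ and linear for $p$ steps, such that $I^s$ fails to be linearly
presented for every $s$ with
\[2\leq s<\frac{n-1}{p}.\]
\end{theorem}

\noindent
We actually prove more (Theorem \ref{quantitative}): every step of the
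resolution of $I^s$ is non-linear, by an amount that grows linearly with $d$.
Together with the results of \cite{EHU,Y3}, Theorem \ref{maintheorem} determines
exactly when the conjecture holds.

\begin{corollary}\label{dichotomy}
Fix integers $n,p\geq 1$ and $s\geq 2$, and assume that
${\rm char}\,k=0$ or $s=2$.  Let $I$ range over all $\mm$-primary ideals of $R$
that are generated in one degree and are linear for $p$ steps.  The following
are equivalent:
\begin{enumerate}
\item[$(i)$] $I^s$ is a power of $\mm$ for every $I$;
\item[$(ii)$] $I^s$ is linear for $sp$ steps for every $I$;
\item[$(iii)$] $I^s$ is linearly presented for every $I$;
\item[$(iv)$] $sp\geq n-1$.
\end{enumerate}
\end{corollary}

\noindent
In particular, over any field, four is the least number of variables in which a
linearly presented $\mm$-primary ideal can have a square that is not linearly
presented.  With more variables, the counterexamples can be taken to be monomial
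ideals (Theorem \ref{monomial}).

Our passage from the square to higher powers follows a step in the work of
Bhat, Biermann, and Van Tuyl \cite{BBV} on
associated primes.  The partial cover ideal of a star graph has the form
$\langle z\rangle+P$, where $z$ is a variable that does not occur in $P$.  In the
proof of \cite[Theorem 3.1]{BBV}, the maximal ideal is shown to be associated to
one power by exhibiting a witness, and multiplication by powers of $z$ then
carries this witness to every higher power.  Here the role of $z$ is played by a form $f$ in the
variables of $P$ that is a nonzerodivisor modulo $P$.  A witness $h$ for
$\mm\in{\rm Ass}(P^2)$ now satisfies $fh\in P^2$, and this is a relation among
the generators of $(\langle f\rangle+P)^2$.  Powers of $f$ carry the relation to
every higher power, and we give a criterion for it to remain minimal.  The
remaining task is to find an ideal $P$ whose own syzygies have small degree, but
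whose witness has very large degree.

Section 2 contains the truncation principle and the passage from witnesses to
syzygies.  In Section 3 we study the ideals $J_{n,D}$, and we apply the results
to an inequality conjectured in \cite{EHU}.  Section 4 contains the monomial
examples and the proofs of the results stated above.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}

All ideals and modules are graded, and $\otimes$, $\Tor$, and $\Ext$ are taken
over $R$.  We write $H^0_\mm(M)$ for the submodule of elements of $M$ that are
killed by a power of $\mm$.  We will use graded local duality
\cite[Section 3.6]{BH} in the following form: for a finitely generated module
$M$, the $R$-module $\Ext^n(M,R)$ is the graded $k$-dual of $H^0_\mm(M)$, with
\begin{equation}\label{duality}
\Ext^n(M,R)_j\cong\Hom_k\big(H^0_\mm(M)_{-j-n},\,k\big).
\end{equation}

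Our first lemma is a version of the truncation principle
\cite[Proposition 1.7]{EHU}.  It allows us to work with ideals that are not
themselves linearly presented.

\begin{lemma}\label{truncation}
Let $J$ be a nonzero ideal with $t_0(J)\leq d$, and let $I=J\cap\mm^d$.  Then
$I$ is generated in degree $d$, and for all $s\geq 1$ and $i\geq 0$,
\[\Tor_i(I^s,k)_j\cong\Tor_i(J^s,k)_j \quad\mbox{whenever } j>sd+i.\]
In particular, if $t_i(J)\leq d+i$ for $0\leq i\leq p$, then $I$ is linear for
$p$ steps.
\end{lemma}

\begin{proof}
If $u_1,\ldots,u_r$ are generators of $J$ of degree at most $d$, then
$I=\sum_l\mm^{d-\deg u_l}u_l$.  Hence $I$ is generated in degree $d$, and
$I^s=J^s\cap\mm^{sd}$.  So the module $M=J^s/I^s$ vanishes in degrees $\geq sd$.
Computing with the Koszul complex on the variables, we get $\Tor_i(M,k)_j=0$ for
$j\geq sd+i$.  When $j>sd+i$, both ends of the exact sequence
\[\Tor_{i+1}(M,k)_j\to\Tor_i(I^s,k)_j\to\Tor_i(J^s,k)_j\to\Tor_i(M,k)_j\]
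are therefore zero.
\end{proof}

The next lemma converts an embedded component of $P^2$ into a minimal syzygy of
every power of $\langle f\rangle+P$.

\begin{lemma}\label{witness}
Let $P$ be an ideal generated by forms of degree $D$.  Let $f$ be a form of
degree $D$ that is a nonzerodivisor on $R/P$, and suppose that
$J=\langle f\rangle+P$ is $\mm$-primary.  Set $H=H^0_\mm(P/P^2)$.  Suppose that
there is a homogeneous element $h\in H\setminus\mm H$ of degree $c>D$ with
$fh=0$.  Then
\[\Tor_1(J^s,k)_{c+(s-1)D}\neq 0\quad\mbox{for all } s\geq 2.\]
\end{lemma}

\begin{proof}
Let $u=(u_1,\ldots,u_r)$ be a list of generators of $P$ of degree $D$.  Take new
variables $Y=(Y_1,\ldots,Y_r)$ and $Z$, each of degree $D$, and let $A$ be the
free $R$-module whose basis consists of the products of $s$ of these variables.
The substitution $Y\mapsto u$, $Z\mapsto f$ defines a surjection $A\to J^s$.  Let
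$L$ be its kernel.

Write an element of $L$ as $F=\sum_{i=0}^sF_i(Y)Z^{s-i}$, where $F_i$ is a form
of order $i$ in $Y$ with coefficients in $R$.  Then $F_i(u)\in P^i$, and
\begin{equation}\label{relation}
f^sF_0+f^{s-1}F_1(u)+\sum_{i\geq 2}f^{s-i}F_i(u)=0.
\end{equation}
Reading \eqref{relation} modulo $P$ gives $f^sF_0\in P$, and so $F_0\in P$.  We
may thus define
\[\theta(F)=fF_0+F_1(u)+P^2\ \in\ P/P^2.\]
Reading \eqref{relation} modulo $P^2$ gives $f^{s-1}\theta(F)=0$.  Since
$\theta(F)$ is also killed by $P$, and $J$ is $\mm$-primary, we have
$\theta(F)\in H$.  So $\theta\colon L\to H$ is an $R$-linear map, and it lowers
degrees by $(s-1)D$.

Let $\tilde h\in P$ be a form that represents $h$.  Because $f\tilde h\in P^2$,
we can write $\tilde h=G_1(u)$ and $f\tilde h=G_2(u)$, where $G_i$ is homogeneous
and has order $i$ in $Y$.  Then
\[F=Z^{s-2}\big(G_1(Y)Z-G_2(Y)\big)\]
is an element of $L$ of degree $c+(s-1)D$, and $\theta(F)=h$.  Since
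$h\notin\mm H$, it follows that $F\notin\mm L$.  Finally, the sequence
\[\Tor_1(J^s,k)\to L/\mm L\to A/\mm A\]
is exact, and $A/\mm A$ is concentrated in degree $sD<c+(s-1)D$.  Hence the
nonzero class of $F$ comes from $\Tor_1(J^s,k)$.
\end{proof}

\begin{example}\label{triangle}
Let $P=\langle xy,xz,yz\rangle\subseteq k[x,y,z]$ and $f=x^2+y^2+z^2$.  The
saturation of $P^2$ is $P^2+\langle xyz\rangle$, and $P^2:\langle xyz\rangle=\mm$.
So Lemma \ref{witness} applies to the class $h$ of $xyz$, and it gives a minimal
syzygy of $(\langle f\rangle+P)^s$ of degree $2s+1$.  This syzygy is linear,
because the witness has degree only $D+1$.  In the next section we obtain
witnesses whose degree is close to $nD$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Almost complete intersections}

Throughout this section $n\geq 3$, $e=n-2$, $D\geq 2e$, and
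$R=k[x,y,z_1,\ldots,z_e]$, as in Definition \ref{family}.  We will show that the
syzygies of $J_{n,D}$ are no worse than those of a complete intersection, while
the first syzygies of its powers are almost as bad as possible.

\begin{theorem}\label{aci}
The ideal $J=J_{n,D}$ is $\mm$-primary and is generated in degree $D$.  Moreover,
\begin{enumerate}
\item[$(i)$] $t_i(J)\leq(i+1)D$ for all $i\geq 0$;
\item[$(ii)$] $t_1(J^s)\geq(s+n-1)D-3n+6$ for all $s\geq 2$.
\end{enumerate}
\end{theorem}

Before the proof, we compare $(ii)$ with the general upper bound.

\begin{remark}\label{upper}
Let $J$ be any $\mm$-primary ideal generated in degree $D$.  After extending $k$,
it contains an ideal $J'$ generated by a regular sequence of $n$ forms of degree
$D$.  Since $R/(J')^s$ vanishes in degrees greater than $(s-1)D+n(D-1)$, we have
\[t_1(J^s)\leq\reg(J^s)+1\leq(s+n-1)D-n+2.\]
The bound in $(ii)$ differs from this by $2n-4$, independently of $s$ and $D$.
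\end{remark}

The proof needs three lemmas.  The first says that the ideal
$\langle x^e,y^e,g\rangle$ has $\mm$ as an associated prime, even though it has
only three generators.  This ideal and its witness are due to McCullough
\cite{M}.

\begin{lemma}\label{socle}
Let $T=x^{e-1}y^{e-1}$ and $\qq=\langle x^e,y^e,z_1,\ldots,z_e\rangle$.  Then
$\mm T\subseteq\langle x^e,y^e,g\rangle$ and $T\notin\qq$.
\end{lemma}

\begin{proof}
It is clear that $T\notin\qq$ and that $xT,yT\in\langle x^e,y^e\rangle$.  For
$1\leq i\leq e$ we have
\[x^{i-1}y^{e-i}g=\sum_{j=1}^e z_jx^{e-1+i-j}y^{e-1+j-i}.\]
The terms with $j<i$ are divisible by $x^e$, those with $j>i$ are divisible by
$y^e$, and the remaining term is $z_iT$.
\end{proof}

We now fix the notation for the rest of the section.  Consider the map
\[\Phi=\begin{pmatrix}x^e&0\\ y^e&x^{D-e}\\ g&y^{D-e}\end{pmatrix}\colon\
F_2=R(-D-e)\oplus R(-2D+e)\longrightarrow F_1=R(-D)^3.\]
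Since $D\geq 2e$, every entry of $\Phi$ lies in $\qq$.  The $2\times 2$ minors of
$\Phi$ generate the ideal
\[P_0=\langle x^D,\ x^ey^{D-e},\ y^D-x^{D-e}g\rangle.\]
Set
\[Q=\langle z_1^D,\ldots,z_{e-1}^D\rangle,\qquad P=P_0+Q,\qquad B=R/P,
\qquad f=z_e^D,\]
where $Q=0$ if $e=1$.  Thus $J_{n,D}=\langle f\rangle+P$.

\begin{lemma}\label{structure}
With the notation above:
\begin{enumerate}
\item[$(i)$] $0\to F_2\xrightarrow{\Phi}F_1\to R$ is a free resolution of
$R/P_0$, and $z_1^D,\ldots,z_e^D$ is a regular sequence on $R/P_0$;
\item[$(ii)$] $B$ is Cohen--Macaulay of dimension one, $f$ is a nonzerodivisor on
$B$, and $J_{n,D}$ is $\mm$-primary;
\item[$(iii)$] $N=\coker(\Phi\otimes B)$ is a graded direct summand of $P/P^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The radical of $P_0$ is $\langle x,y\rangle$, which has height two.  By the
Hilbert--Burch theorem \cite[Section 1.4]{BH}, the complex in $(i)$ resolves
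$R/P_0$, and $R/P_0$ is Cohen--Macaulay of dimension $e$.  The forms
$z_1^D,\ldots,z_e^D$ are a system of parameters for $R/P_0$, and hence a regular
sequence on it.  This proves $(i)$ and $(ii)$.

By $(i)$ we have $\Tor_1(R/P_0,R/Q)=0$, that is, $P_0\cap Q=P_0Q$.  This gives an
exact sequence
\[0\to P_0Q\to P_0\oplus Q\to P\to 0.\]
The image of $P_0Q$ lies in $PP_0\oplus PQ$.  Tensoring with $B$ therefore yields
$P/P^2\cong(P_0\otimes B)\oplus(Q\otimes B)$.  Finally, $P_0\otimes B\cong N$ by
$(i)$.
\end{proof}

The third lemma is the heart of the proof.  Local duality turns the witness $T$,
which has small degree, into a witness for $P^2$ of large degree.  Dualities of
this kind, which involve the ideal of entries of a presentation matrix, are
familiar in the study of almost complete intersections; see for example
\cite{HSV}.

\begin{lemma}\label{bigwitness}
There is a homogeneous element $h\in H^0_\mm(N)\setminus\mm H^0_\mm(N)$ of degree
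$c=nD-3n+6$ such that $fh=0$.
\end{lemma}

\begin{proof}
Write $(-)^*=\Hom(-,R)$, and let $C=\coker(\Phi^*\colon F_1^*\to F_2^*)$.  The
module $C$ has two generators $\varepsilon_1$ and $\varepsilon_2$, of degrees
$-D-e$ and $-2D+e$.  It has one relation $a\varepsilon_1+b\varepsilon_2=0$ for
each row $(a,b)$ of $\Phi$.

By Lemma \ref{structure}, the tensor product of the resolution of $R/P_0$ with
the Koszul complex on $z_1^D,\ldots,z_{e-1}^D$ is a free resolution of $B$ of
length $n-1$.  Dualizing its last map gives
\[\omega:=\Ext^{n-1}(B,R)\cong(C\otimes R/Q)\big((e-1)D\big).\]
When we apply $\Ext^{n-1}(-,R)$ to $\Phi\otimes B$, we obtain the map
$\Phi^*\otimes\omega\colon F_1^*\otimes\omega\to F_2^*\otimes\omega$.  Its
cokernel is
\[W=C\otimes\omega\cong(C\otimes C\otimes R/Q)\big((e-1)D\big).\]

We first claim that $\Ext^n(N,R)$ is a submodule of $W$ that contains every
element of $W$ killed by $\mm$.  Let $U$ and $V$ be the image and the kernel of
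$\Phi\otimes B$.  We have $\Ext^n(B,R)=0$ because $B$ has depth one, and
$\Ext^{n-2}(V,R)=0$ because $\dim V\leq 1$.  So the sequences
$0\to U\to F_1\otimes B\to N\to 0$ and $0\to V\to F_2\otimes B\to U\to 0$ induce
exact sequences
\begin{gather*}
F_1^*\otimes\omega\to\Ext^{n-1}(U,R)\to\Ext^n(N,R)\to 0,\\
0\to\Ext^{n-1}(U,R)\to F_2^*\otimes\omega\to\Ext^{n-1}(V,R).
\end{gather*}
Together, they give an exact sequence
\[0\to\Ext^n(N,R)\to W\to\Ext^{n-1}(V,R).\]
Now $f$ is a nonzerodivisor on $V\subseteq F_2\otimes B$.  Also $V/fV$ has finite
length, so $\Ext^{n-1}(V/fV,R)=0$.  Hence $f$ is a nonzerodivisor on
$\Ext^{n-1}(V,R)$, and the claim follows.

We next construct a nonzero element of $W$ that is killed by $\mm$.  Let
$\eta\in W$ be the class of
$\varepsilon_1\otimes\varepsilon_2-\varepsilon_2\otimes\varepsilon_1$.  For each
row $(a,b)$ of $\Phi$,
\[a\eta=(a\varepsilon_1)\otimes\varepsilon_2-\varepsilon_2\otimes(a\varepsilon_1)
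=-b\,\varepsilon_2\otimes\varepsilon_2+b\,\varepsilon_2\otimes\varepsilon_2=0.\]
So $\langle x^e,y^e,g\rangle$ kills $\eta$, and $\mm T\eta=0$ by Lemma
\ref{socle}.  On the other hand, $\qq$ contains $Q$ and all the entries of
$\Phi$.  Thus $W/\qq W$ is a free $R/\qq$-module on the four elements
$\varepsilon_i\otimes\varepsilon_j$.  Since $T\notin\qq$, we conclude that
$T\eta\neq 0$.  The degree of $T\eta$ in $W$ is
\[\sigma=(2e-2)-3D-(e-1)D=-nD+2n-6.\]

By the claim, $T\eta$ lies in $\Ext^n(N,R)$.  By \eqref{duality}, it corresponds
to a nonzero linear functional on the component of $H^0_\mm(N)$ of degree
$-\sigma-n=c$.  Because $\mm T\eta=0$, this functional vanishes on
$(\mm H^0_\mm(N))_c$.  Let $h\in H^0_\mm(N)_c$ be any element on which it does
not vanish.  Then $h\notin\mm H^0_\mm(N)$.

It remains to see that $fh=0$.  Since $D\geq 2e$, we have
$\deg\varepsilon_2\leq\deg\varepsilon_1$.  So $W$ is generated in degrees at
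least
\[2(-2D+e)-(e-1)D=\sigma-D+2.\]
In particular $\Ext^n(N,R)_{\sigma-D}=0$.  By \eqref{duality} this means that
$H^0_\mm(N)_{c+D}=0$, and so $fh=0$.
\end{proof}

\begin{proof}(of Theorem \ref{aci})
The generators of $J$ have degree $D$, and $J$ is $\mm$-primary by Lemma
\ref{structure}.  By the same lemma, $R/J$ is resolved by the tensor product of
$0\to F_2\to F_1\to R$ with the Koszul complex on $z_1^D,\ldots,z_e^D$.  In each
of the two factors, the $j$-th term is generated in degrees at most $jD$.  The
same then holds for the product, and so $t_i(J)=t_{i+1}(R/J)\leq(i+1)D$.  This
proves $(i)$.

By Lemma \ref{structure}$(iii)$, $H^0_\mm(N)$ is a direct summand of
$H=H^0_\mm(P/P^2)$.  So the element $h$ of Lemma \ref{bigwitness} lies in
$H\setminus\mm H$, and $fh=0$.  Its degree satisfies
\[c-D=(n-1)D-3(n-2)\geq 2D-3e>0.\]
Lemma \ref{witness} now gives $t_1(J^s)\geq c+(s-1)D$ for all $s\geq 2$, which is
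$(ii)$.
\end{proof}

\subsection{An application}
Part $(i)$ of Conjecture \ref{conj} has a numerical form
\cite[Conjecture 1.4(a)]{EHU}.  It asserts that every $\mm$-primary ideal $J$
satisfies
\begin{equation}\label{numerical}
t_m(J^s)\leq s\,t_j(J)-(sj-m)\quad\mbox{for } m\leq sj.
\end{equation}
For $m=j=1$ and $s=2$, this says that $t_1(J^2)\leq 2t_1(J)-1$.  Theorem
\ref{aci} shows that the inequality cannot be repaired by replacing $2$ with any
other constant.

\begin{corollary}\label{ratio}
For every $n\geq 3$ and every field $k$, there is an $\mm$-primary ideal
$J\subseteq R$, generated in one degree, with
$t_1(J^2)\geq\frac n2\,t_1(J)$.  In particular, \eqref{numerical} fails for every
$n\geq 4$.
\end{corollary}

\begin{proof}
Take $J=J_{n,D}$ with $D=3n-6$.  By Theorem \ref{aci}, we have $t_1(J)\leq 2D$ and
$t_1(J^2)\geq(n+1)D-3n+6=nD$.
\end{proof}

\noindent
Conjecture 1.4 of \cite{EHU} also has a part (b), which compares different steps
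of the resolution of a single power.  Our results do not decide that part.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Linear presentation of powers}

We now use truncation to obtain ideals that are linear for $p$ steps.  The
following statement contains Theorem \ref{maintheorem}.

\begin{theorem}\label{quantitative}
Fix integers $p\geq 1$, $n\geq 2p+2$, and $d>(p+1)(3n-5)$.  Let
$D=\lceil d/(p+1)\rceil$ and $I=J_{n,D}\cap\mm^d$.  Then $I$ is $\mm$-primary, is
generated in degree $d$, and is linear for $p$ steps.  If $s\geq 2$ and
$sp\leq n-2$, then for $1\leq i\leq n-1$,
\[t_i(I^s)-(sd+i)\ \geq\ (n-1-sp)D-3n+5\ >\ 0.\]
\end{theorem}

\begin{proof}
The choice of $D$ gives
\[D\geq 3n-4\qquad\mbox{and}\qquad(p+1)D-p\leq d\leq(p+1)D.\]
In particular $D\geq 2(n-2)$, so $J=J_{n,D}$ is defined.  For $0\leq i\leq p$,
Theorem \ref{aci}$(i)$ yields
\[t_i(J)-i\leq(i+1)(D-1)+1\leq(p+1)(D-1)+1\leq d.\]
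By Lemma \ref{truncation}, the $\mm$-primary ideal $I$ is generated in degree $d$
and is linear for $p$ steps.

Suppose that $s\geq 2$ and $sp\leq n-2$.  Theorem \ref{aci}$(ii)$ and the
inequality $d\leq(p+1)D$ give
\[t_1(J^s)-(sd+1)\geq(n-1-sp)D-3n+5\geq D-3n+5>0.\]
Hence $t_1(I^s)=t_1(J^s)$ by Lemma \ref{truncation}, which settles the case
$i=1$.

Finally, $R/I^s$ has finite length, so the dual of its minimal free resolution is
again a minimal free resolution.  The least degree of a generator increases
strictly along any minimal free resolution.  Applied to the dual resolution, this
says that $t_{i+1}(I^s)\geq t_i(I^s)+1$ for $0\leq i\leq n-2$.  The remaining
cases follow.
\end{proof}

\begin{example}\label{fourvariables}
In four variables one can take $d$ smaller than Theorem \ref{quantitative}
requires.  In $k[x,y,z_1,z_2]$, let
\[J=J_{4,6}=\langle x^6,\ x^2y^4,\ y^6-x^5z_1-x^4yz_2,\ z_1^6,\ z_2^6\rangle.\]
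Theorem \ref{aci} gives $t_1(J)\leq 12$ and $t_1(J^2)\geq 24$.  By Lemma
\ref{truncation}, the ideal $I=\mm^5J$ is generated in degree $11$ and is
linearly presented.  Its square is generated in degree $22$, but has a minimal
first syzygy of degree at least $24$.
\end{example}

The ideals $J_{n,D}$ are not monomial.  Since part $(ii)$ of Conjecture
\ref{conj} holds for monomial ideals over every field \cite[Section 8]{EHU}, one
might hope that part $(i)$ holds for them too.  It does not.

\begin{theorem}\label{monomial}
Let $k$ be any field, and fix integers $p\geq 1$ and $q\geq 2$.  Set $r=q(p+1)$
and $n=q+2+(q+1)r$.  Then there is an $\mm$-primary monomial ideal $I\subseteq R$,
generated in degree $r+p+2$ and linear for $p$ steps, such that none of
$I^2,\ldots,I^q$ is linearly presented.
\end{theorem}

The construction uses two known devices.  The variables $b$ and $c$ below play
the same role as in an example of Conca and Herzog \cite{CH}, in which a product
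of two ideals with linear resolutions does not have a linear resolution.  We then
make the ideal $\mm$-primary by adding the squares of the variables.  The effect
of that operation on resolutions is studied in \cite{MPS}.

\begin{proof}
Name the variables $a_1,\ldots,a_q,b,c$, together with $q+1$ further disjoint
blocks of $r$ variables each.  Let $U_0,\ldots,U_q$ be the products of the
variables in these blocks.  Let $J$ be generated by the following monomials,
taken in the order listed:
\begin{enumerate}
\item the squares of all the variables;
\item the products $a_ia_j$ with $i<j$, ordered first by $j$ and then by $i$;
\item $a_1bc$, \ $a_1bU_0$, \ $a_1cU_1$;
\item $a_2bU_2$, \ $a_2cU_2$;
\item $a_iU_i$ for $3\leq i\leq q$.
\end{enumerate}
For a monomial $u$ on this list, let $J_u$ be the ideal generated by the
monomials that precede it.

We claim that $J_u:\langle u\rangle$ is generated by variables and squares of
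variables.  This is clear if $u$ is a square.  Otherwise $u$ is square-free, and
the generators of type (1) contribute only variables and squares.  So it is
enough to show that, for each earlier square-free generator $v$, some variable
dividing $v/\gcd(u,v)$ lies in $J_u:\langle u\rangle$.

If $u=a_ia_j$ with $i<j$, then $v$ is divisible by some $a_l$ with $l<j$ and
$l\neq i$.  Since $a_la_i$ precedes $u$, the variable $a_l$ has the required
property.  Now let $u$ have type (3), (4), or (5), and let $a_i$ be the unique
variable among $a_1,\ldots,a_q$ that divides it.  Then $J_u:\langle u\rangle$
contains $a_l$ for every $l\neq i$, which takes care of each $v$ divisible by
such an $a_l$.  Three cases remain.
\begin{itemize}
\item If $u=a_1bU_0$, then $v=a_1bc$, and $v/\gcd(u,v)=c$.
\item If $u=a_1cU_1$, then $v$ is $a_1bc$ or $a_1bU_0$.  The quotients are $b$
and $bU_0$.
\item If $u=a_2cU_2$, then $v=a_2bU_2$, and the quotient is $b$.
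\end{itemize}
This proves the claim.

It follows that $R/(J_u:\langle u\rangle)$ is resolved by a Koszul complex on
forms of degree at most two, and so its $i$-th syzygies have degree at most $2i$.
The ideals $J_u$ filter $J$, with successive quotients
$\big(R/(J_u:\langle u\rangle)\big)(-\deg u)$, and $\deg u\leq r+2$.  Therefore
\[t_i(J)\leq r+2+2i\quad\mbox{for all } i\geq 0.\]
Put $d=r+p+2$ and $I=J\cap\mm^d$.  By Lemma \ref{truncation}, the $\mm$-primary
monomial ideal $I$ is generated in degree $d$ and is linear for $p$ steps.

Now fix $s$ with $2\leq s\leq q$, and consider the square-free monomial
\[w=a_1\cdots a_s\,bc\,U_0U_1\cdots U_s.\]
Suppose that a product of $s$ monomials from our list divides $w$.  The factors
are then square-free and pairwise coprime, and each is divisible by at least one
of $a_1,\ldots,a_s$.  So each factor is divisible by exactly one of these
variables, and each of them occurs in exactly one factor.  The factor containing
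$a_2$ uses $b$ or $c$, so the factor containing $a_1$ is not $a_1bc$.  The product
of these two factors is thus $(a_1bU_0)(a_2cU_2)$ or $(a_1cU_1)(a_2bU_2)$, and the
other factors are $a_3U_3,\ldots,a_sU_s$.

Consequently, exactly two minimal generators of $J^s$ divide $w$, namely $w/U_1$
and $w/U_0$.  Their least common multiple is $w$.  So the minimal generators of
$J^s$ have a nonzero relation in multidegree $w$, and they have none in the
multidegree of a proper divisor of $w$.  This relation is therefore a minimal
syzygy.  Its degree satisfies
\[\deg w-(sd+1)=s+2+(s+1)r-s(r+p+2)-1=r-s(p+1)+1>0.\]
By Lemma \ref{truncation}, $I^s$ is not linearly presented.
\end{proof}

We finish by deducing the results stated in the introduction.

\begin{proof}(of Theorem \ref{maintheorem})
The condition $s<(n-1)/p$ is equivalent to $sp\leq n-2$.  So the ideal $I$ of
Theorem \ref{quantitative} satisfies $t_1(I^s)>sd+1$ for every $s$ in the stated
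range.
\end{proof}

\begin{proof}(of Corollary \ref{dichotomy})
Powers of $\mm$ have linear resolutions, so
$(i)\Rightarrow(ii)\Rightarrow(iii)$.  If $(iv)$ fails, then
$n\geq sp+2\geq 2p+2$, and Theorem \ref{maintheorem} shows that $(iii)$ fails.
The implication $(iv)\Rightarrow(i)$ is part $(ii)$ of Conjecture \ref{conj}.  It
holds for $s=2$ over any field by \cite[Theorem 1.3]{EHU}, and for all $s$ in
characteristic zero by \cite[Theorem 1.2]{Y3}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem{BBV} A. Bhat, J. Biermann, A. Van Tuyl,
Generalized cover ideals and the persistence property.
J. Pure Appl. Algebra {\bf 218} (2014), 1683--1695.

\bibitem{BH} W. Bruns, J. Herzog,
{\it Cohen--Macaulay rings.} Revised edition,
Cambridge University Press, Cambridge, 1998.

\bibitem{CN} M. Chardin, N. Nemati,
Equations of some embeddings of a projective space into another one.
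{\tt arXiv:2012.05681}

\bibitem{C} A. Conca,
Regularity jumps for powers of ideals.
{\it Commutative algebra}, 21--32, Lect. Notes Pure Appl. Math. {\bf 244},
Chapman \& Hall/CRC, 2006.

\bibitem{CH} A. Conca, J. Herzog,
Castelnuovo--Mumford regularity of products of ideals.
Collect. Math. {\bf 54} (2003), 137--152.

\bibitem{DE} H. Dao, D. Eisenbud,
Linearity of free resolutions of monomial ideals.
{\tt arXiv:2201.11263}

\bibitem{EHU} D. Eisenbud, C. Huneke, B. Ulrich,
The regularity of Tor and graded Betti numbers.
Amer. J. Math. {\bf 128} (2006), 573--605. {\tt arXiv:math/0405373}

\bibitem{HSV} J. Hong, A. Simis, W.V. Vasconcelos,
The equations of almost complete intersections.
Bull. Braz. Math. Soc. {\bf 43} (2012), 171--199.

\bibitem{M} J. McCullough,
A family of ideals with few generators in low degree and large projective
dimension.
Proc. Amer. Math. Soc. {\bf 139} (2011), 2017--2023.

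\bibitem{MPS} J. Mermin, I. Peeva, M. Stillman,
Ideals containing the squares of the variables.
Adv. Math. {\bf 217} (2008), 2206--2230.

\bibitem{S} B. Sturmfels,
Four counterexamples in combinatorial algebraic geometry.
J. Algebra {\bf 230} (2000), 282--294.

\bibitem{Y1} F. Yang,
Higher syzygy bundles and the Eisenbud--Huneke--Ulrich conjecture.
Preprint (2026). {\tt arXiv:2606.14596}

\bibitem{Y2} F. Yang,
The Eisenbud--Huneke--Ulrich conjecture and bounds on minimal generators.
Preprint (2026). {\tt arXiv:2609.12302}

\bibitem{Y3} F. Yang,
A proof of the Eisenbud--Huneke--Ulrich conjecture.
Preprint (2026). {\tt arXiv:2609.25385}

\end{thebibliography}
\end{document}
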